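\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\check}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Fluctuations of Markov additive processes and Riemann--Hilbert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the exit problem from a bounded interval, for a Markov additive process with $n$ states and arbitrary jumps, to one Riemann--Hilbert problem of size $2n$. The reduction extends to complex killing rates, where it becomes an equivalence between solvability and invertibility. As an application, the eigenvalues of a L\'evy process in an interval are geometrically simple whenever the real part of its exponent is nondecreasing on a half-axis.
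\end{abstract}

\maketitle

\section{Introduction}

The Wiener--Hopf factors of a L\'evy exponent $\phi$ solve the exit problem from a half-line. For a bounded interval their role is played by a $2\times2$ matrix. Fourati \cite{F} proved that, for a killing rate $q\ge0$, this matrix satisfies a system of scattering type in the length of the interval, and solves a Riemann--Hilbert problem with jump
$$\begin{pmatrix}0&-1\\1&\phi+q\end{pmatrix}.$$
She obtained the exit law by an integration over the length, and computed it in \cite{F2} when the positive jumps have a rational transform. Another approach expands the exit law in an alternating series of one-sided passages \cite{KK}. It leads to numerical schemes, also for regime-switching models \cite{BL}. For Markov additive processes, the structural solutions known to us require one-sided jumps \cite{IP}, phase-type jumps \cite{JP}, or paths of Cram\'er--Lundberg type \cite{N}.

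We extend both main theorems of \cite{F} to Markov additive processes with finitely many states, with no condition on the jumps or on path regularity. The Riemann--Hilbert theorem is strengthened in three further ways. First, each state may have its own interval, which covers L\'evy processes in a finite union of intervals. Second, $q$ may be replaced by any matrix of finite complex measures, and solvability is then \emph{equivalent} to the invertibility of the exit problem. Third, the solution for one length already gives the Green and exit measures from every starting point.

Complex rates give access to the spectrum. Simplicity of the eigenvalues in an interval was proved for the fractional Laplacian in \cite{FGMP}, and in \cite{KW} for complete Bernstein functions of $-\Delta$ with no meromorphic extension to $\C\setminus\{0\}$. We prove geometric simplicity for every nondeterministic L\'evy process, symmetric or not, such that $\Re\phi(iu)$ is nondecreasing in $u\ge0$.

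The shape of the jump matrix comes from \cite{F}, and so does the use of Liouville's theorem, which goes back to Shabat \cite{Sh}. For bounded symbols, the relation between convolution on an interval and block triangular factorization is classical \cite{BKS}. Our exit formula is of the type found by Gohberg and Semencul \cite{GS}; see \cite{Sa} for continuous analogues. The eigenvalue argument adapts ideas used for Toeplitz matrices in \cite{HR,Tr}. The difficulty here is that the symbol is unbounded, with no prescribed behaviour at infinity, and of a different order in each state. Our proofs do not rely on the results of \cite{F}.

Section 2 fixes the notation and states the two main theorems. Section 3 relates them to exit times. Section 4 contains two lemmas about a single L\'evy process. The Riemann--Hilbert theorem and the exit formula are proved in section 5, and the integral system in section 6. Section 7 treats unions of intervals and eigenvalues.

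\section{Notation and main results}

\subsection{Wiener--Hopf factors}
Let $\W$ be the convolution algebra of finite complex measures on $\R$, with the total variation norm. We identify $\mu\in\W$ with its transform $\mu(\la)=\int e^{-\la y}\mu(dy)$, $\la\in i\R$, so products are convolutions. We write $[\mu]_{<s}$ and $[\mu]_{\ge s}$ for the restrictions of $\mu$ to $(-\infty,s)$ and $[s,\infty)$. If $\mu$ is carried by $(-\infty,s]$, then $e^{\la s}\mu(\la)$ is bounded and continuous on $\Re\la\le0$, analytic inside, and tends to $\mu(\{s\})$ as $\la\to-\infty$. All limits $\la\to-\infty$ are taken along the real axis.

Let $X^1,\dots,X^n$ be arbitrary real L\'evy processes, with $\E_0e^{-\la X^j_t}=e^{-t\phi_j(\la)}$. Fix $\rho>0$. Let $\rho U_j$ and $\cc U_j$ be the laws of the supremum and the infimum of $X^j$, started at $0$, up to an independent exponential time of rate $\rho$. Put $\psi_j=1/U_j$ and $\cc\psi_j=1/\cc U_j$. We use the following classical facts (\cite[Ch.~VI]{B}, \cite[\S45]{S}).

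At the exponential time, the position minus the infimum is independent of the infimum and has the law of the supremum. The same holds with the two extremes exchanged. Hence $\psi_j\cc\psi_j=\rho+\phi_j$. Moreover $\psi_j(\la)$ and $\cc\psi_j(-\la)$ are Laplace exponents of killed subordinators. So $\psi_j$ and $\cc\psi_j$ are $O(1+|\la|)$ on their half-planes, and are transforms of distributions supported by $[0,\infty)$ and $(-\infty,0]$ respectively.

Without an index, $U,\cc U,\psi,\cc\psi$ denote the corresponding diagonal matrices.

\subsection{The main operators}
Fix bounded intervals $I_j=[l_j,r_j)$ with $l_j<r_j$, and let $\tau_j=\inf\{t\ge0:X^j_t\notin I_j\}$. For a row vector $\mu\in\W^n$ put
\begin{align*}
(\mu G_0)_j&=\int\mu_j(dy)\,\E_y\int_0^{\tau_j}e^{-\rho t}1_{\{X^j_t\in\cdot\}}\,dt,\\
(\mu H_0^+)_j&=\int\mu_j(dy)\,\E_y\bigl(e^{-\rho\tau_j};X^j_{\tau_j}\in\cdot\cap[r_j,\infty)\bigr).
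\end{align*}
Define $H_0^-$ in the same way with $(-\infty,l_j]$. Operators act on the right, and on matrices row by row.

Let $K$ be any $n\times n$ matrix with entries in $\W$, and set
$$\Phi=\diag(\rho+\phi_j)-K,\qquad fT=f-(fK)G_0 .$$
We call $\Phi$ \emph{well posed} if $T$ is a bijection of $\W^n$. In that case $\mu G$ denotes the unique solution $f$ of
\begin{equation}\label{dir}
f=(\mu+fK)G_0,
\end{equation}
and we put $\mu H^\pm=(\mu+fK)H_0^\pm$.

The main instance is a Markov additive process $(X,J)$. While $J=j$, the component $X$ moves like $X^j$ and the pair is killed at rate $q_j\ge0$. At rate $q_{jk}$, the state changes to $k\ne j$ and $X$ makes a jump of law $\pi_{jk}$. The matrix exponent of this process is $\Phi$, with
\begin{equation}\label{map}
K_{jk}=q_{jk}\pi_{jk}\quad(k\neq j),\qquad K_{jj}=\rho-q_j-\sum_{k\ne j}q_{jk}.
\end{equation}
Here we take $\rho$ so large that $K\ge0$. We call the process \emph{nondegenerate} if, for each $j$, either $q_j>0$ or $X^j$ is not constant. We shall see in section 3 that $\Phi$ is then well posed, and that $G$ and $H^\pm$ are the Green and exit kernels.

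\subsection{The main results}
Let $\one$ denote an identity matrix, and introduce the $2n\times2n$ matrices
$$V=\begin{pmatrix}0&-\one\\ \one&\Phi\end{pmatrix},\qquad
\Xi=\begin{pmatrix}\cc\psi^{-1}&0\\0&\cc\psi\end{pmatrix},$$
$$\Gamma=\diag(e^{\la l_1},\dots,e^{\la l_n},e^{\la r_1},\dots,e^{\la r_n}).$$
A row or matrix $m(\la)$ with $2n$ columns is \emph{admissible} if it is analytic off $i\R$, extends continuously to $i\R$ from each side, and $m\Gamma$ has at most polynomial growth. Its boundary values from the right and from the left are written $m^+$ and $m^-$. The Riemann--Hilbert problem is to find an admissible $2n\times 2n$ matrix $M$ such that
\begin{equation}\tag{RH}
M^+=M^-V\ \text{ on } i\R,\qquad \lim_{\la\to-\infty}M\Gamma\Xi=\one .
\end{equation}

\begin{theorem}\label{RH}
Let $X^1,\dots,X^n$, $I_1,\dots,I_n$ and $K$ be arbitrary.

1) Problem (RH) has at most one solution, and a solution satisfies $\det(M\Gamma)=1$.

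2) $\Phi$ is well posed if and only if (RH) has a solution for which the first $n$ columns of $M^+$ have entries in $\W$.

3) Suppose that each $X^j$ has an absolutely continuous resolvent. Then (RH) has a solution if and only if $\Phi$ is well posed, and this holds if and only if $T$ is injective. The numbers $q\in\C$ for which the problem attached to $\Phi+q\one$ has no solution form a discrete set.
\end{theorem}

Now take all the intervals equal. Let $P_x$ be the first $n$ rows of the solution for $[0,x)$, and $Q_x$ the last $n$ rows of the solution for $[-x,0)$. A translation of the intervals by $s$ multiplies $M$ by $e^{-\la s}$. The solutions for these two intervals are therefore
\begin{equation}\label{shift}
\begin{pmatrix}P_x\\ e^{-\la x}Q_x\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}e^{\la x}P_x\\ Q_x\end{pmatrix}.
\end{equation}

\begin{theorem}\label{ED}
For a nondegenerate Markov additive process there are unique $n\times n$ matrices $v,\cc v$ of Radon measures on $(0,\infty)$, independent of $\la$, such that for $0<x<x'$ and $\la\notin i\R$,
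$$P_{x'}-P_x=\int_{[x,x')}e^{-\la y}v(dy)\,Q_y,\qquad
Q_{x'}-Q_x=\int_{(x,x']}e^{\la y}\cc v(dy)\,P_y .$$
\end{theorem}

\subsection{Comparison with the scalar scattering problem}
Theorem \ref{ED} is a matrix Zakharov--Shabat system with a measure as potential. Unlike theorem \ref{RH}, it is proved here only for real, nonnegative killing rates.

For $n=1$ and $\Phi=\phi+q$, the matrix $M_q(x,\cdot)$ of \cite{F} has rows $P_x$ and $Q_x$, up to constant factors. Indeed, the properties established there give our conditions, except in the upper right entry. For that entry \cite{F} shows $e^{\la x}M_{12}\to0$, whereas we ask for $\cc\psi e^{\la x}M_{12}\to0$. The stronger limit follows by dominated convergence from the first integral equation of \cite{F}, because $\cc\psi M_{22}$ is bounded for $\la\le-1$, uniformly in $x$.

The factor $\cc\psi$ is needed for uniqueness. For $X_t=-t$ the second row is $(\int_0^xe^{(\la-q)t}dt,\,1)$ on the right half-plane and $(-e^{(\la-q)x},\,\int_0^xe^{(\la-q)t}dt)$ on the left one. Adding any constant multiple of $e^{-\la x}$ times this row to the first row preserves all the conditions listed in the first arXiv version of \cite{F}.

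\section{Connection with exit times}

\begin{proposition}\label{prob}
Consider a nondegenerate Markov additive process with lifetime $\zeta$, and let $\tau=\inf\{t\ge0:X_t\notin I_{J_t}\}$. Then $\Phi$ is well posed and $G=\sum_{k\ge0}G_0(KG_0)^k$. If $(X_0,J_0)$ has law $\mu$, then
$$(\mu G)_j=\E\int_0^{\tau\wedge\zeta}1_{\{X_t\in\cdot,\,J_t=j\}}dt,$$
and $(\mu H^\pm)_j$ are the upper and lower parts of the law of $X_\tau$ on $\{\tau<\zeta,J_\tau=j\}$.

For $q\in\C$, the matrix $\Phi+q\one$ is well posed if and only if $1+qG$ is invertible. Its Green operator is then the resolvent $G(1+qG)^{-1}$.
\end{proposition}

\begin{proof}
Realize the process with a Poisson clock of rate $\rho$. Between rings it moves like $X^j$. At a ring it makes a transition with the substochastic kernel $K/\rho$. Splitting according to the number of rings shows that the occupation kernel is $\sum G_0(KG_0)^k$, and that the exit kernels are $\sum(G_0K)^kH_0^\pm$.

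By nondegeneracy there are $t,p>0$ such that, from every starting point, $\tau\wedge\zeta\le t$ with probability at least $p$. So the occupation kernel is bounded. Hence $\sum(KG_0)^k$ converges strongly and inverts $T$, which gives the first assertions.

Replacing $K$ by $K-q\one$ replaces $T$ by $T+qG_0=(1+qG)T$. This gives the last ones.
\end{proof}

Thus, in theorem \ref{RH}, the exceptional values of $q$ describe the spectrum of the killed process. For the other values the exit problem is solved by the next formula.

\begin{theorem}\label{exit}
Let $\Phi$ be well posed and $\mu\in\W^n$. Then $\nu=(0,\mu)(M^+)^{-1}$ belongs to $\W^{2n}$, and
$$(\mu G,\,-\mu H^+)=-[\nu]_{\ge0}\,M^+,\qquad(-\mu H^-,\,\mu G)=[\nu]_{<0}\,M^- .$$
\end{theorem}

For example, let $n=1$ and $I=[0,x)$, and let $A,\cc A$ be the first entries of $P_x^+,Q_x^+$. Then
$$\mu G=[\mu\cc A]_{\ge0}\,A-[\mu A]_{\ge x}\,\cc A .$$

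\section{Two lemmas on a single L\'evy process}

In this section we drop the index $j$. By quasi-left-continuity, almost surely the process has not entered $[r,\infty)$ by time $t$ exactly when its supremum up to $t$ is less than $r$. The facts recalled in section 2.1 then show that the $\rho$-Green measures of $[l,\infty)$ and $(-\infty,r)$, started from $\mu$, are respectively
\begin{equation}\label{half}
[\mu\cc U]_{\ge l}\,U\qquad\text{and}\qquad[\mu U]_{<r}\,\cc U .
\end{equation}

\begin{lemma}\label{green}
Let $\mu\in\W$, $f=\mu G_0$ and $h^\pm=\mu H_0^\pm$. Then
\begin{gather}
f(\rho+\phi)=\mu-h^+-h^-,\label{dyn}\\
f\cc\psi=[(\mu-h^-)U]_{<r},\qquad h^+U=[(\mu-h^-)U]_{\ge r},\label{up}\\
f\psi=[(\mu-h^+)\cc U]_{\ge l},\qquad h^-\cc U=[(\mu-h^+)\cc U]_{<l}.\label{down}
\end{gather}
In particular $e^{\la r}f\cc\psi\to0$ and $e^{\la l}h^-/\cc\psi\to0$ as $\la\to-\infty$.
\end{lemma}

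\begin{proof}
The strong Markov property at the exit time gives $\mu U\cc U=f+(h^++h^-)U\cc U$, which is \eqref{dyn}. It also shows that the Green measure of $(-\infty,r)$ from $\mu$ is $f$ plus the Green measure of $(-\infty,r)$ from $h^-$. With \eqref{half}, this is the first identity of \eqref{up}. The second follows by comparison with \eqref{dyn} multiplied by $U$. The proof of \eqref{down} is the same, using $[l,\infty)$.
\end{proof}

The next lemma supplies solutions issued from an endpoint. It avoids local times, and so needs no discussion of regularity.

\begin{lemma}\label{local}
Let $\varepsilon>0$. There are positive finite measures $a,c,\cc a,\cc c$, carried respectively by $[0,\varepsilon]$, $[\varepsilon,\infty)$, $[-\varepsilon,0]$, $(-\infty,-\varepsilon]$, and functions $b,\cc b$, such that
$$a(\rho+\phi)=\cc b-c,\qquad\cc a(\rho+\phi)=b-\cc c .$$
Here $bU$ and $\cc b\cc U$ are finite measures carried by $[0,\infty)$ and $(-\infty,0]$. As $\la\to-\infty$, we have $\cc b/\cc\psi\to1$ and $\cc a\cc\psi\to1$.
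\end{lemma}

\begin{proof}
For $0<y<\varepsilon$ start the process from $\mu_y=\delta_y/\cc U[-y,0]$; the denominator is positive by right-continuity of the paths. By \eqref{half}, the Green measure of $[0,\infty)$ is $p_yU$, where $p_y$ is a probability on $[0,y]$.

Let $a_y$ be the Green measure of $[0,\varepsilon)$ and $c_y$ its upper exit measure. Then $p_yU$ is the sum of $a_y$ and of the Green measure of $[0,\infty)$ from $c_y$. The last measure has mass at least $\|c_y\|\,\cc U[-\varepsilon,0]/\rho$. Hence $\|a_y\|\le1/\rho$ and $\|c_y\|\le1/\cc U[-\varepsilon,0]$. Multiplying the decomposition by $\rho+\phi$ gives
$$p_y\cc\psi=a_y(\rho+\phi)+c_y-h_y .$$
Here $h_y$ is the discounted exit measure of $[0,\infty)$ from $c_y$. It is carried by $(-\infty,0]$, and $\|h_y\|\le\|c_y\|$.

Let $y\to0$ along a sequence on which $a_y,c_y,h_y$ converge vaguely, to $a,c,h$. Testing the identity against Schwartz functions on $i\R$ gives $a(\rho+\phi)=\cc\psi+h-c$. The limit of $(\cc\psi+h)/\cc\psi=1+h\cc U$ at $-\infty$ is finite and at least $1$. Dividing $a$, $c$ and $\cc\psi+h$ by this limit gives the first half of the lemma.

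The same construction for $-X$ gives positive measures $\cc a,\cc c$ with the required supports, and a positive finite $h'$ on $[0,\infty)$, such that
$$\cc a(\rho+\phi)=\psi+h'-\cc c .$$
We have $\cc a\ne0$. Otherwise $\psi+h'$ would vanish, its support being disjoint from that of $\cc c$, whereas $\psi(0)+h'(0)>0$.

Now $\cc a\cc\psi=1+h'U-\cc cU$ is a finite real measure, and the left-hand side shows that it is carried by $(-\infty,0]$. So $\cc a\cc\psi=\kappa-[\cc cU]_{<0}$ for a real constant $\kappa$. It follows that $0\le\cc a\le\kappa\cc U$, and therefore $\kappa>0$. Since $\cc a\cc\psi\to\kappa$, it remains to divide $\cc a$, $\cc c$ and $\psi+h'$ by $\kappa$.
\end{proof}

\section{Proof of theorems \ref{RH} and \ref{exit}}

\subsection{Uniqueness}
\begin{lemma}\label{liou}
Let $M$ solve (RH). Then $\det(M\Gamma)=1$. Let $m$ be an admissible row with $m^+=m^-V$, and suppose that $m\Gamma\Xi\to w\in\C^{2n}$ along some sequence $\la\to-\infty$. Then $m=wM$.
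\end{lemma}

\begin{proof}
Since $\det V=1$, the function $\det(M\Gamma)$ is continuous across $i\R$, hence entire. It has polynomial growth, and it tends to $1$ at $-\infty$ because $\det\Xi=1$. So it equals $1$, and $(M\Gamma)^{-1}$ has polynomial growth.

The row $mM^{-1}=(m\Gamma)(M\Gamma)^{-1}$ is likewise continuous across $i\R$, so it is a polynomial. It equals $(m\Gamma\Xi)(M\Gamma\Xi)^{-1}$, which tends to $w$ along the sequence. It is therefore the constant $w$.
\end{proof}

This proves part 1 of theorem \ref{RH}.

\subsection{Existence}
Apply lemma \ref{local} to each $X^j$, with $\varepsilon<\min_j(r_j-l_j)$, and form the $2n\times n$ matrices
$$\alpha=\begin{pmatrix}\diag(e^{-\la l_j}a_j)\\ \diag(e^{-\la r_j}\cc a_j)\end{pmatrix},\qquad
\gamma=\begin{pmatrix}\diag(e^{-\la l_j}c_j)\\ \diag(e^{-\la r_j}\cc c_j)\end{pmatrix},$$
$$\beta^-=\begin{pmatrix}\diag(e^{-\la l_j}\cc b_j)\\0\end{pmatrix},\qquad
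\beta^+=\begin{pmatrix}0\\ \diag(e^{-\la r_j}b_j)\end{pmatrix}.$$
They satisfy $\alpha\psi\cc\psi=\beta^++\beta^--\gamma$. If $\Phi$ is well posed, there is a matrix $F$ with entries in $\W$ such that $FT=\alpha+\gamma G_0$, that is,
\begin{equation}\label{F}
F=\alpha+\Lambda G_0,\qquad\Lambda=\gamma+FK .
\end{equation}
Put
\begin{equation}\label{M}
M=\begin{cases}(F,\ \beta^+-\Lambda H_0^+)&\text{if }\Re\la>0,\\
(\beta^--\Lambda H_0^-,\ F)&\text{if }\Re\la<0.\end{cases}
\end{equation}
The $j$-th columns of $F$, $\Lambda H_0^+$ and $\Lambda H_0^-$ are carried by $[l_j,r_j]$, $[r_j,\infty)$ and $(-\infty,l_j]$. So $M$ is admissible. By \eqref{dyn},
$$F\Phi=(\beta^+-\Lambda H_0^+)+(\beta^--\Lambda H_0^-),$$
which is the relation $M^+=M^-V$.

By lemma \ref{green}, the terms $\Lambda G_0$ and $\Lambda H_0^-$ contribute nothing to the limit of $M\Gamma\Xi$. Neither does the upper block of $\alpha$, since
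$$e^{\la(r_j-l_j)}a_j\cc\psi_j=O\bigl(|\la|e^{\la(r_j-l_j-\varepsilon)}\bigr).$$
The remaining terms tend to $\one$ by lemma \ref{local}. Thus $M$ solves (RH), and the direct half of part 2 is proved.

When $K=0$ we have $T=1$, so a solution exists. We denote it by $M_0$, and the corresponding jump by $V_0$.

\subsection{The converse and the exit formula}
\begin{lemma}\label{null}
Let $K$ be arbitrary and $\mu,f\in\W^n$. Equation \eqref{dir} holds if and only if there is an admissible row $m$ such that $f$ is the first block of $m^+$ and
\begin{equation}\label{inh}
m^+=m^-V-(0,\mu),\qquad\lim_{\la\to-\infty}m\Gamma\Xi=0 .
\end{equation}
In that case
\begin{equation}\label{m}
m^+=\bigl(f,\,-(\mu+fK)H_0^+\bigr),\qquad m^-=\bigl(-(\mu+fK)H_0^-,\,f\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{dir} holds, define $m$ by \eqref{m}. Lemma \ref{green} shows that $m$ is admissible and satisfies \eqref{inh}.

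Conversely, let $m$ be as in the statement. The first block of the jump relation says that $f$ is also the second block of $m^-$. Hence $m^+=m^-V_0-(0,\mu+fK)$. The first part of the proof, applied with $K=0$ and the source $\mu+fK$, gives a row $m'$ with the same jump and the same limit, whose first block is $(\mu+fK)G_0$. Lemma \ref{liou}, applied to $M_0$, gives $m=m'$.
\end{proof}

Suppose that (RH) has a solution $M$. If $fT=0$, lemma \ref{null} gives a row $m$ satisfying \eqref{inh} with $\mu=0$, and lemma \ref{liou} gives $m=0$. So $T$ is injective.

Suppose in addition that the first block column $F$ of $M^+$ has entries in $\W$. We claim that
\begin{equation}\label{claim}
\text{the last $n$ rows of $(M^+)^{-1}$ have entries in }\W .
\end{equation}
We have $M^+=M^-V_0-(0,FK)$. Apply lemma \ref{null}, with $K=0$ and the rows of $FK$ as sources, to the rows of $M-M_0$. This shows that $M$ is given by \eqref{F} and \eqref{M}. Consider
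$$\widetilde M=\begin{pmatrix}\one&0\\0&U\end{pmatrix}M^+\begin{pmatrix}\psi&0\\0&\one\end{pmatrix}.$$
Its entries lie in $\W$. Indeed, $(\Lambda G_0)\psi$ has entries in $\W$ by \eqref{down}, and so has $\Lambda H_0^+$. Up to translations, the diagonal blocks of $\alpha$ and $\beta^+$ contribute
$$a_j\psi_j=(\cc b_j-c_j)\cc U_j,\qquad U_j\cc a_j\psi_j=\cc a_j,\qquad U_jb_j,$$
and these are in $\W$.

Moreover $\det\widetilde M=\det M^+=1/\det\Gamma$ is a Dirac mass, so it is invertible in $\W$. By Cramer's rule $\widetilde M^{-1}$ has entries in $\W$. Now \eqref{claim} follows from
$$(M^+)^{-1}=\begin{pmatrix}\psi&0\\0&\one\end{pmatrix}\widetilde M^{-1}\begin{pmatrix}\one&0\\0&U\end{pmatrix}.$$

Given $\mu\in\W^n$, the row $\nu=(0,\mu)(M^+)^{-1}$ is therefore in $\W^{2n}$. Define
$$m=-[\nu]_{\ge0}\,M\quad(\Re\la>0),\qquad m=[\nu]_{<0}\,M\quad(\Re\la<0).$$
This row is admissible, and $m^-V-m^+=\nu M^+=(0,\mu)$. Since $[\nu]_{<0}(\la)\to0$ at $-\infty$, it satisfies \eqref{inh}. Its first block $f=-[\nu]_{\ge0}F$ is in $\W^n$, so $f$ solves \eqref{dir} by lemma \ref{null}.

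For $g\in\W^n$, the choice $\mu=gK$ gives $(g+f)T=g$. Hence $T$ is onto, and part 2 is proved. Comparing this $m$ with \eqref{m} proves theorem \ref{exit}.

\subsection{Absolutely continuous resolvents}
Assume that each $U_j\cc U_j$ has a density. By \eqref{dyn}, $(\mu G_0)_j$ is the convolution of this fixed $L^1$ function with a measure of norm at most $2\|\mu_j\|$. It is also carried by the bounded set $I_j$. By the Kolmogorov--Riesz criterion, $G_0$ is compact on $\W^n$. So $T$ is bijective as soon as it is injective. We have seen that solvability of (RH) implies injectivity, so the three conditions of part 3 are equivalent.

For $q>0$ the resolvent equation shows that $1+qG_0$ is invertible, and that $G_0(1+qG_0)^{-1}$ has norm at most $1/(\rho+q)$. Hence
$$T+qG_0=\bigl(1-KG_0(1+qG_0)^{-1}\bigr)(1+qG_0)$$
is invertible for large $q$. By the analytic Fredholm theorem it is invertible outside a discrete subset of $\C$. \qed

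\section{Proof of theorem \ref{ED}}

The rows of $P_y$ and of $Q_y$ are linearly independent for each $\la$, so $v$ and $\cc v$ are unique. It is therefore enough to construct them, one row at a time, on a compact range $[x_0,x_1]\subset(0,\infty)$. We use \eqref{F} and \eqref{M} with a fixed $\varepsilon<x_0$. The symbol $\Delta$ denotes an increment between $x$ and $x'>x$ in this range.

\subsection{The first equation}
Take the interval $[0,x)$ and one of the first $n$ rows. Let $\alpha_0,\gamma_0,\beta_0$ be that row of $\alpha,\gamma,\beta^-$; they do not depend on $x$. Let $f_x,\Lambda_x$ be that row of $F,\Lambda$, and put $k_x=\Lambda_xH_0^-$. Then
$$f_x=\alpha_0+(\gamma_0+\alpha_0K)G,\qquad\Lambda_x=\gamma_0+f_xK .$$
The kernels $G_0$ and $H_0^-$ depend on $x$ only through the condition that the running supremum is less than $x$. Since $K\ge0$, the series of proposition \ref{prob} shows that $f_x,\Lambda_x,k_x$ are positive, nondecreasing and left-continuous in $x$. Define a finite measure $\sigma$ on $[x_0,x_1)$ by
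$$\sigma[x,x')=\|\Delta f\|+\|\Delta k\|.$$
Then $\|\Delta\Lambda\|\le C\sigma[x,x')$, where $C$ denotes a constant independent of $x$ and $x'$. By \eqref{up},
$$Y_x:=(f_x-\alpha_0)\cc\psi=[(\Lambda_x-k_x)U]_{<x},\qquad
Z_x:=(\Lambda_xH_0^+)U=[(\Lambda_x-k_x)U]_{\ge x}.$$
Therefore
$$\Delta Y=[(\Delta\Lambda-\Delta k)U]_{<x'}+[Z_x]_{<x'} .$$
The first term has norm at most $C\sigma[x,x')$. The second is positive, and $\Delta Y(0)=\Delta f(0)$. Evaluating at $\la=0$ thus bounds the norm of the second term in the same way. Hence $\|\Delta Y\|+\|\Delta Z\|\le C\sigma[x,x')$.

We use the Radon--Nikodym theorem in the dual of the separable space $C_0(\R)$. It says that a measure-valued function with $\|\Delta N\|\le C\sigma[x,x')$ satisfies
$$\Delta N=\int_{[x,x')}\dot N_y\,\sigma(dy)$$
for a bounded kernel $\dot N$, which is positive if $N$ is nondecreasing. Apply it to $f,k,Y,Z$. For $\sigma$-almost every $y$ the following hold.

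(a) The measures $\dot f_y,\dot Y_y,\dot Z_y,\dot k_y$ are carried by $[0,y]$, $(-\infty,y]$, $[y,\infty)$, $(-\infty,0]$ respectively. This follows from the supports of $f_x,Y_x,Z_x,k_x$, by testing against functions supported in half-lines with rational ends.

(b) The measure $\dot k_y\cc U$ is carried by $(-\infty,0)$. Indeed it is positive, and its integral in $y$ has this property by \eqref{down}.

(c) On $i\R$ we have $\dot f_y\cc\psi=\dot Y_y$ and $\dot f_y\Phi=-\dot k_y-\dot Z_y\psi$. To see this, differentiate the definition of $Y_x$ and the identity $f_x\Phi=\beta_0-k_x-Z_x\psi$ at the rational points of the axis, and use continuity.

Define $m_y=(\dot f_y,-\dot Z_y\psi)$ on the right half-plane and $m_y=(-\dot k_y,\dot f_y)$ on the left one. By (a)--(c), this row is admissible for the interval $[0,y)$, it has jump $V$, and $m_y\Gamma\Xi\to(0,w(y))$ with $w(y)=\dot Y_y(\{y\})$. Lemma \ref{liou} and \eqref{shift} give
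$$m_y=e^{-\la y}w(y)Q_y .$$
The increment of our row of $P$ is $\int_{[x,x')}m_y\,\sigma(dy)$. So the first equation holds, with $w(y)\sigma(dy)$ as the corresponding row of $v$.

\subsection{The second equation}
Take the interval $[-x,0)$ and one of the last $n$ rows. The corresponding rows $\alpha_0,\gamma_0$ of $\alpha,\gamma$, and that of $\beta^+$, again do not depend on $x$. Define $f_x,\Lambda_x$ as before, and put $k_x=\Lambda_xH_0^+$. The relevant condition is now that the running infimum is at least $-x$. So these measures are nondecreasing and right-continuous in $x$, and we set $\sigma(x,x']=\|\Delta f\|+\|\Delta k\|$. By \eqref{down},
$$Y_x:=(f_x-\alpha_0)\psi=[(\Lambda_x-k_x)\cc U]_{\ge-x},\qquad
Z_x:=(\Lambda_xH_0^-)\cc U=[(\Lambda_x-k_x)\cc U]_{<-x}.$$
Thus $\Delta Y=[(\Delta\Lambda-\Delta k)\cc U]_{\ge-x'}+[Z_x]_{\ge-x'}$, with a positive last term, and $\Delta Y(0)=\rho\Delta f(0)$. As above, $\|\Delta Y\|+\|\Delta Z\|\le C\sigma(x,x']$.

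For almost every $y$, the derivatives $\dot f_y,\dot k_y,\dot Z_y$ are carried by $[-y,0]$, $[0,\infty)$, $(-\infty,-y]$, and $\dot f_y\Phi=-\dot k_y-\dot Z_y\cc\psi$. So the row $m_y$ equal to $(\dot f_y,-\dot k_y)$ on the right half-plane and to $(-\dot Z_y\cc\psi,\dot f_y)$ on the left one is admissible for $[-y,0)$ and has jump $V$.

The first block of $m_y\Gamma\Xi$ tends to $\cc w(y)=-\dot Z_y(\{-y\})$. The second block is $\dot f_y\cc\psi$, whose entries are nonnegative for $\la<0$. Its integral against $\sigma$ is $(f_{x_1}-f_{x_0})\cc\psi$, which tends to $0$ by the normalization in (RH). So the second block tends to $0$ in $L^1(\sigma)$, hence almost everywhere along a sequence $\la\to-\infty$. Lemma \ref{liou} and \eqref{shift} give $m_y=e^{\la y}\cc w(y)P_y$. Integration over $(x,x']$ ends the proof. \qed

\section{Examples}

\subsection{A L\'evy process in a union of intervals}
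Let $X$ be a nonconstant L\'evy process with exponent $\phi$, killed at rate $q\ge0$. Let $O=I_1\cup\dots\cup I_n$, where the intervals are at mutual distance at least $\eta>0$. Let $\Pi$ be the restriction of the L\'evy measure to $\{|z|\ge\eta\}$. Take for every $X^j$ the process $X$ deprived of these jumps. With $\rho>q+\|\Pi\|$, put
$$K_{jk}=\Pi+(\rho-q-\|\Pi\|)1_{\{j=k\}} .$$
Then $\Phi$ has diagonal entries $\phi+q$ and off-diagonal entries $-\Pi$.

The process $X^j$ leaves $O$ when it leaves $I_j$. The Poisson clock argument of proposition \ref{prob} therefore shows that $\sum G_0(KG_0)^k$ is the Green kernel of $X$ in $O$, the $j$-th component being its restriction to $I_j$. This kernel is bounded, so $\Phi$ is well posed. Theorem \ref{exit} gives the Green measure $f$ of $O$ from any initial law $\mu$ on $O$, in terms of one problem of size $2n$. By Dynkin's formula the exit law is $\mu-(\phi+q)f$.

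\subsection{Eigenvalues in an interval}
Let $n=1$ and $I=[l,r)$, and assume that $X$ is not deterministic, that is, $\Re\phi\not\equiv0$. We identify a function $g$ with the measure $g(y)dy$. For $\theta\in\C$ let
$$\mathcal N_\theta=\{g\in L^2(I):g=(\rho+\theta)\,gG_0\}.$$
This is the eigenspace, for the eigenvalue $-\theta$, of the adjoint of the generator killed outside $I$. Reflection in the midpoint of $I$ carries it onto the eigenspace of the generator itself.

\begin{theorem}\label{eig}
1) If $\dim\mathcal N_\theta\ge d\ge1$, there is $f\ne0$ such that $f,f',\dots,f^{(d-1)}$ belong to $\mathcal N_\theta$. The derivatives are taken in the sense of distributions on $\R$.

2) Suppose that a real monic polynomial $p$ of degree $s$ satisfies $p(u^2)\,\Re(\phi(iu)-\theta)\ge0$ for all real $u$. Then $\dim\mathcal N_\theta\le s$.

3) If $\Re\phi(iu)$ is nondecreasing in $u\ge0$, then $\dim\mathcal N_\theta\le1$ for every $\theta\in\C$.
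\end{theorem}

Part 3 covers all subordinate Brownian motions, and all stable processes whatever their skewness and drift. Some hypothesis is needed. For a compound Poisson process of rate $1$ with jumps uniform on $[l-r,r-l]$, the space $\mathcal N_1$ contains every function in $L^2(I)$ of mean zero.

For $g\in L^2(I)$ put
$$\mathcal E(g)=\int_\R\Re(\phi(iu)-\theta)\,|g(iu)|^2du\in(-\infty,\infty].$$

\begin{lemma}\label{energy}
If $g\in\mathcal N_\theta$, then $\mathcal E(g)\le0$. If moreover $g'\in L^2(\R)$, then $\mathcal E(g)=0$.
\end{lemma}

\begin{proof}
Let $L_t$ be the time spent outside $I$ before time $t$, and for $N>0$ put
$$w_N=\int g(y)dy\ \E_y\int_0^\infty e^{-\rho t-NL_t}1_{\{X_t\in\cdot\}}dt .$$
The density of $w_N$ is dominated by the convolution of $|g|$ with $U\cc U$, which is in $L^2$. The Feynman--Kac formula reads $w_N(\rho+\phi)=g-N1_{I^c}w_N$. Taking the scalar product with $w_N$ gives
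$$\frac1{2\pi}\int(\rho+\Re\phi(iu))\,|w_N(iu)|^2du\le\Re\langle g,w_N\rangle .$$
For fixed $t$, the event $\{L_t=0\}$ and the event of not having left $I$ by time $t$ can differ only if $X$ jumps at $t$, or if an extreme of $X$ on $[0,t]$ equals $l$ or $r$. This has probability zero for almost every starting point. So $w_N\to w:=gG_0$ in $L^1$, and in $L^2$ by domination. Since $g=(\rho+\theta)w$, Fatou's lemma gives $\mathcal E(w)\le0$, and so $\mathcal E(g)\le0$.

If $g'\in L^2(\R)$, then $g$ is continuous, vanishes outside $(l,r)$, and has an integrable transform. By \eqref{dyn}, $g(\phi-\theta)=-h$, where $h$ is a finite measure carried by the complement of $(l,r)$. Parseval's formula gives
$$\int(\phi(iu)-\theta)\,|g(iu)|^2du=-2\pi\int\bar g\,dh=0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem \ref{eig}]
1) Take $K=\rho+\theta$, so that $\Phi=\phi-\theta$. Lemma \ref{null} attaches to each $g\in\mathcal N_\theta$ a row $m_g$ satisfying \eqref{inh} with $\mu=0$. Fix $g_0\ne0$ in $\mathcal N_\theta$. The determinant with rows $m_g\Gamma$ and $m_{g_0}\Gamma$ is entire, has polynomial growth, and tends to $0$ at $-\infty$. So it vanishes identically.

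Choose $\la_0>0$ with $g_0(\la_0)\ne0$. Near $\la_0$ we then have $m_g=(g/g_0)\,m_{g_0}$. Since $\dim\mathcal N_\theta\ge d$, some $g\ne0$ in $\mathcal N_\theta$ has a transform vanishing at $\la_0$ to order at least $d-1$. The same is then true of $m_g$.

For $0\le k\le d-1$, the row $m_g/(\la-\la_0)^k$ is therefore admissible and satisfies \eqref{inh} with $\mu=0$. By the Paley--Wiener theorem its first block $g/(\la-\la_0)^k$ is the transform of a function in $L^2(I)$. By lemma \ref{null} this function lies in $\mathcal N_\theta$. Put $f=g/(\la-\la_0)^{d-1}$. Taking linear combinations, we find $\la^kf\in\mathcal N_\theta$ for $k\le d-1$, and $\la^kf$ is the transform of $f^{(k)}$.

2) Suppose that $\dim\mathcal N_\theta\ge s+1$, and take $f$ from part 1. Lemma \ref{energy} gives $\mathcal E(f^{(k)})=0$ for $k<s$, and $\mathcal E(f^{(s)})\le0$. Since $p$ is monic,
$$\int p(u^2)\,\Re(\phi(iu)-\theta)\,|f(iu)|^2du\le0 .$$
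The integrand is nonnegative, and $p(u^2)f(iu)$ has isolated zeros. So $\Re\phi$ is constant on $i\R$. As $\phi(0)=0$, this contradicts $\Re\phi\not\equiv0$.

3) If $\Re\phi(iu)\ge\Re\theta$ for some $u\ge0$, let $u_0$ be the least such $u$. Since $\Re\phi(iu)$ is even, part 2 applies with $p(t)=t-u_0^2$. Otherwise $\mathcal E(f)<0$ for every $f\ne0$. But if $\dim\mathcal N_\theta\ge2$, part 1 and lemma \ref{energy} would give $f\ne0$ with $\mathcal E(f)=0$.
\end{proof}

\end{document}
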